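\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newenvironment{claimproof}{\par\noindent\emph{Proof:}\space}{\hfill$\square_{Claim}$\medskip}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rv}{rv}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\UU}{\mathbb U}
\newcommand{\bk}{\mathbf k}
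\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eps}{\epsilon}
\newcommand{\ep}{\langle\epsilon\rangle}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Strongly minimal relics of $C$-minimal valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zilber's trichotomy holds for strongly minimal structures definable in a definably complete $C$-minimal field of any characteristic. On imaginary sorts, any further non-locally modular example is a finite cover of a set definable in the residue field or in the value group.
\end{abstract}

\maketitle

\section{Introduction}

Extending a theorem of Marker and Pillay \cite{MP}, Kowalski and Randriambololona \cite{KR} recovered a field from any non-locally modular strongly minimal expansion of $(K,+)$ definable in an algebraically closed valued field of characteristic $0$. Hasson, Onshuus and Pinzon \cite[Theorem 1]{HOP} allowed any characteristic and any group locally equivalent to the additive or the multiplicative group, and showed that the field obtained is a pure copy of $K$. Castle, Hasson and Ye \cite{CHY}, building on \cite{Cas}, reduced to that theorem the case of an arbitrary strongly minimal structure on a subset of $K^n$. They also treated imaginary universes in residue characteristic $0$.

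These results concern valued fields with no additional structure. Both \cite{HOP} and \cite{CHY} propose extensions to analytic expansions in characteristic $0$, and \cite[\S 1.1]{CHY} raises the harder cases of $V$-minimal and $C$-minimal fields. These are the subject of the present paper.

\begin{definition}
An expansion $\CK$ of a non-trivially valued field is \emph{$C$-minimal} if, in every elementary extension, each definable subset of $K$ is a finite Boolean combination of balls and points. It is \emph{definably complete} if every definable chain of balls whose valuative radii tend to $+\infty$ has non-empty intersection.
\end{definition}

Models of ACVF, their rigid analytic expansions \cite{LR} and the $V$-minimal fields of \cite{HK} have both properties. A \emph{$\CK$-relic} is a structure whose universe and basic relations are interpretable in $\CK$. We write $\bk$ for the residue field, $\Gamma$ for the value group and $\dim$ for the usual dimension, extended to interpretable sets.

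\begin{introtheorem}\label{main}
Let $\CK$ be a definably complete $C$-minimal field of any characteristic, and let $\CM=(M,\dots)$ be a non-locally modular strongly minimal $\CK$-relic.
\begin{enumerate}
\item If $\dim M>0$, for instance if $M\sub K^n$, then $\dim M=1$ and $\CM$ interprets a field $F$ which is $\CK$-definably isomorphic to $(K,+,\cdot)$. Every $\CM$-definable subset of a power of $F$ is constructible.
\item If $\dim M=0$, there is a definable finite-to-one map from $M$ to a power of $\bk$ or to a power of $\Gamma$.
\end{enumerate}
\end{introtheorem}

A group locally equivalent to $(K,+)$ or $(K^\times,\cdot)$ has positive dimension. So (1) contains \cite[Theorem 1]{HOP}, as well as \cite[Theorem 1]{CHY}, and its proof uses neither. No field can be promised in (2). Indeed, $\bk$ may be any strongly minimal expansion of a field (see \cite[\S 3.1]{Jo}), and by fusion \cite{Hr} it may have a counterexample to the trichotomy as a reduct. In the $V$-minimal case this does not happen:

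\begin{introcor}\label{Vmin}
A strongly minimal structure interpretable in a $V$-minimal field is locally modular or interprets a field definably isomorphic to $K$ or to $\bk$.
\end{introcor}

The proofs in \cite{HOP,CHY} compare power series, which are not available here. Our argument uses no derivatives, and it finds the field without first constructing a group. Call the members of a $2$-dimensional family of plane curves \emph{lines}. Fix points $R_1,R_2,R_3$ and join them to a point moving on a vertical line. This gives correspondences between the three pencils, each depending on five parameters: two points and the vertical. Now let the whole figure shrink to a point $p$. Two parameters are absorbed by $p$, and a third is lost because distinct points collide. In the limit we have two independent $2$-parameter correspondences whose composition again has two parameters. This is a field configuration.

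The loss of a parameter is proved by the counting argument behind Castle's detection of closures \cite{Cas,CHY}. That argument needs certain maps to be open. We avoid this requirement by allowing only deformations algebraic over a single infinitesimal. The existence and non-degeneracy of the limit come from the symmetry of generic types of closed balls.

Definable completeness enters only through Johnson's theorem that definable functions have limits. Part (2) holds without it. We have not been able to decide whether part (1) does.

\subsection{Structure of the paper}
Section \ref{S:prelim} sets up infinitesimals and lines. Section \ref{S:int} shows that collisions lower the rank, and Section \ref{S:limits} supplies a substitute for power series. The field is constructed in Section \ref{S:conf} and identified in Section \ref{S:field}. Section \ref{S:zero} deals with relics of dimension $0$, and Section \ref{S:end} assembles the proofs.

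\section{Background and preliminaries}\label{S:prelim}

Let $\CK$ be a $C$-minimal field, $\kappa$-saturated and strongly $\kappa$-homogeneous for a large $\kappa$. Parameter sets are small, and until Section \ref{S:zero} the letters $A,B$ denote subsets of $K$. Fix a non-locally modular strongly minimal relic $\CM$, defined without parameters. We name a small elementary submodel of $\CM$, so that its types over $\emptyset$ are stationary.

\textbf{Morley rank $\rk$, canonical bases $\Cb$ of strong types, and notions marked with $\CM$ refer to the relic. Everything else refers to $\CK$.}

\subsection{Preliminaries on $C$-minimal fields}
Let $\CO$ be the valuation ring, $\mathfrak m$ its maximal ideal, and $\rv:K^\times\to\RV=K^\times/(1+\mathfrak m)$ the quotient map.

\begin{fact}\label{F:Cmin}
\begin{enumerate}
\item $K$ is algebraically closed \cite{HM}, and $\acl$ has the exchange property on $K$ \cite{Jo}.
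\item \cite[\S 2]{Jo} $\bk$ is strongly minimal and $\Gamma$ is o-minimal. Both are stably embedded and, over a model, eliminate imaginaries. Definable partial maps $\bk\to\Gamma$ and $\Gamma\to\bk$ have finite image. A definable subset of $\RV$ meeting each fibre of $\RV\to\Gamma$ in a finite set is finite.
\item \cite[Theorem 7.3]{Jo} If $\CK$ is definably complete, every definable function from a punctured neighbourhood of $0$ to $K$ has a limit at $0$ in $K\cup\{\infty\}$.
\end{enumerate}
\end{fact}

By \cite{Gag}, exchange persists over imaginary parameters, and the resulting dimension extends additively to imaginaries. A tuple $r\in K^n$ is \emph{generic} over $A$ if $\dim(r/A)=n$. A \emph{basis} of a tuple is a maximal generic subtuple.

An enlargement of $A$ is \emph{harmless} if it is independent over $A$ from the tuples of $\CK$ under discussion. Every box (product of balls) around a tuple contains a box around that tuple defined over a harmless enlargement: choose the radius and then the centre generically.

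The theory is dp-minimal, so interpretable sets have finite dp-rank. This rank is subadditive, is additive on Cartesian products, and does not increase on passing to algebraic elements; see \cite[Chapter 4]{Si}.

\subsection{Infinitesimals}
Let $\UU\succ\CK$ be $|K|^+$-saturated and strongly $|K|^+$-homogeneous. Elements of $\CK$ are \emph{standard}. Write $a'\approx a$ if all coordinates of $a'-a$ have valuation above $\Gamma(\CK)$. If $a$ is standard we then put $\st(a')=a$. Fix $\eps\approx0$ with $\eps\ne0$, and let $A\ep$ be $\acl(A\eps)$, computed in the field sort of $\UU$.

By $C$-minimality the non-zero infinitesimals realize a single type over $K$, and this type is $\emptyset$-definable. Hence each automorphism of $\CK$ extends to one of $\UU$ fixing $\eps$. Such extensions commute with $\st$.

If $B$ is a model, an automorphism over $B$ even has an extension fixing $B\ep$ pointwise. Indeed, if a finite $B\eps$-definable set has a proper non-empty $K\eps$-definable subset, then by definability of the type it has one over $B\eps$. So tuples of $B\ep$ that are conjugate over $B\eps$ are conjugate over $K\eps$, and any extension can be corrected by an automorphism over $K\eps$.

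\begin{lemma}\label{L:transfer}
Let $r\in K^n$ be generic over $A$, and let $r',r''\approx r$.
\begin{enumerate}
\item $r'\equiv_{A\ep}r$.
\item If $\st(b')=b$, there is $b''\approx b$ with $r''b''\equiv_{A\ep}r'b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say that a set \emph{splits} an $\approx$-class if it meets the class without containing it. A ball that splits a class is contained in it, so a definable subset of $\UU$ splits only finitely many classes. The elements of $K$ whose class is split by some $A\ep$-definable set therefore form a small $\mathrm{Aut}(\CK/A)$-invariant set. They lie in $\acl(A)$, which settles $n=1$.

Let $r=(r_1,r^-)$ satisfy a formula $\theta$ over $A\ep$. By induction over $Ar_1$ and compactness, $\theta(r_1,\cdot)$ holds on a standard box $W\ni r^-$. After a harmless enlargement we may take $W$ to be $A$-definable. Apply the case $n=1$ to $(\forall y\in W)\,\theta(x,y)$.

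(2) Suppose that $\theta(r',b')$ holds, and let $W\ni b$ be a standard box, which again we may take to be $A$-definable. By (1), the formula $(\exists y\in W)\,\theta(x,y)$ passes from $r'$ to $r''$. Conclude by compactness.
\end{proof}

In particular the realizations of $\tp(r/A)$ contain a box, and $r'$ is generic over $A\eps$. Hence
\begin{equation}\label{E:dim}
\dim(\st(c)/A)\le\dim(c/A\eps)
\end{equation}
whenever $\st(c)$ exists. Also, if $\Psi$ is an $A\eps$-definable function and $\Psi(r)$ has a standard part, then $\Psi(r')\approx\Psi(r)$.

A \emph{perturbation} of a standard tuple $c$ is a tuple $c'\approx c$ with $\tp(c')=\tp(c)$.

\begin{lemma}\label{L:lift}
Let $c'$ be a perturbation of $c$, let $w$ be a basis of a standard tuple $b$ over $c$, and let $w'\approx w$. There is a unique $b'$, with $w'$ in the place of $w$, such that $c'b'$ is a perturbation of $cb$.
\end{lemma}

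\begin{proof}
Suppose first that $c$ is empty. Lemma \ref{L:transfer}(2) gives a realization of the required type over $w'$ near each of the finitely many conjugates of $b$ over $w$. By counting, there are no others. In general, apply this case to $cb$, using $w$ together with a basis of $c$. Uniqueness for $c$ shows that the result extends $c'$.
\end{proof}

It follows that perturbations of two independent tuples together form a perturbation of the pair. So perturbations are unaffected by naming constants harmlessly. When $c$ is empty, $b'$ is singled out by a formula and a box that separates $b$ from its conjugates. Thus $w'\mapsto b'$ is given by a function definable over a harmless enlargement. We call it a \emph{local function}.

\begin{lemma}\label{L:sym}
Let $r\in K^n$ be generic over $A$. There are standard tuples $r^0=r,r^1,r^2,\dots$, jointly generic over $A$, such that for each $i$ all permutations of $r_i^0,r_i^1,\dots$ preserve the type of the array over $A$. These permutations do not change the value of any $A\eps$-definable $\Gamma$-valued function of finitely many entries.
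\end{lemma}

\begin{proof}
Take a product of closed balls inside $\tp(r/A)$. The generic type of a closed ball consists of the sets containing all but finitely many of its maximal open subballs. It is definable and finitely satisfiable in a small model, so such types commute with themselves and with each other \cite[Chapter 2]{Si}. Realize the product of their Morley sequences, and move $r^0$ to $r$ by an automorphism over $A$.

For the last assertion we may take the permutation to have finite order. It is induced by an automorphism fixing $A\eps$, and a finite orbit in a linear order is a point.
\end{proof}

\subsection{Plane curves in strongly minimal structures}
In this subsection everything takes place in $\CM$. Non-local modularity provides $p\in M^2$ and a tuple $\ell$ from $M$ such that $\rk(\ell)=2$, $\rk(p/\ell)=1$ and $\Cb(p/\ell)$ is interalgebraic with $\ell$; see \cite[\S 2.2]{HOP}. Discard the algebraic entries of $\ell$. A realization of $\tp_\CM(p,\ell)$ is a \emph{flag}, and we say that its \emph{point} lies on its \emph{line}.

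\begin{lemma}\label{L:lines}
If $p$ lies on $\ell$, then $\rk(p)=2$, $\rk(\ell/p)=1$, and neither coordinate of $p$ is algebraic over $\ell$. A line is algebraic over any two of its points that are not interalgebraic. Dually, a point is algebraic over any two lines through it that are not interalgebraic.
\end{lemma}

\begin{proof}
No imaginary $c$ of rank at most $1$ that is algebraic over $\ell$ satisfies $\rk(p/c)=1$, since $\Cb(p/\ell)$ would be algebraic over $c$. Taking $c$ empty, or a coordinate of $p$, gives the first assertion.

If $c=\Cb(\ell/p)$ had rank at most $1$, then $\rk(\ell c)\le2$. So $c$ would have rank $1$ and be algebraic over both $\ell$ and $p$, which we have excluded. Hence $\Cb(\ell/p)$ is interalgebraic with $p$. If now $p,q$ lie on $\ell$ and $\rk(\ell/pq)=1$, then $\Cb(\ell/pq)$ is interalgebraic with both $p$ and $q$. The dual statement is proved in the same way.
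\end{proof}

\subsection{A first reduction}
A \emph{chart} on an interpretable set is a $\emptyset$-definable injection of a subset into some $K^m$. We identify its domain with its image.

\begin{lemma}\label{L:chart}
After naming constants harmlessly, a chart can be extended to include any finitely many given elements.
\end{lemma}

\begin{proof}
Let $a$ be one of the elements, and let $E$ contain $a$ and all data under discussion. Take a $\emptyset$-definable map $\pi$ from real tuples onto the set. Choose $b\in\pi^{-1}(a)$ of maximal dimension over $E$, and a basis $w$ of $b$ over $E$. By maximality, only finitely many points of $\pi^{-1}(a)$ share the coordinates $w$. This finite set has a code in the field, which is interdefinable with $a$ over $w$.

Name $w$. We obtain a chart containing $a$, and use it off the domain of the old one, padding both with constant coordinates to keep the images apart.
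\end{proof}

Put $d=\dim M$. For tuples $a,b$ from $M$ we have $\dim(a/b)\le d\rk(a/b)$. Every $\CM$-type of rank $n$ has a realization of dimension $nd$ over any given parameters containing its domain. The $\CM$-independent subtuples of such a realization are generic in the corresponding power of $M$.

\section{Basic intersection theory}\label{S:int}

\textbf{In Sections \ref{S:int} and \ref{S:conf} we assume $d>0$.} The next proposition says that $\st$ behaves like a specialization in a Zariski geometry \cite{HZ}. The tuple $a$ in it need not be generic.

\begin{proposition}\label{P:collide}
Let $a_1,\dots,a_n$ be generic elements of $M$ lying in the chart, and for each $i$ let $a_i'$ be a perturbation of $a_i$ with coordinates in $K\ep$. Then $\rk(a')\ge\rk(a)$. The inequality is strict if $a_1=a_2$ and $\rk(a_1'a_2')=2$.
\end{proposition}

\begin{proof}
Passing to subtuples, it suffices to show that $\rk(a')=n$ in two cases:
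\begin{itemize}
\item[(I)] $\rk(a)=n$;
\item[(II)] $a_1=a_2$, $\rk(a)=n-1$ and $\rk(a'_1a'_2)=2$.
\end{itemize}
Take a counterexample with $n$ minimal. Then $n\ge2$, $\rk(a')=n-1$, and all proper subtuples of $a'$ are $\CM$-independent.

Let $A$ contain $a$ and satisfy $a'\sub A\ep$. Choose $z$ in the chart, generic in $M$ over $A$, and add it to $A$. By \eqref{E:dim}, $\rk(za')=n$. Choose lines $\ell_i$ through $(z,a_i)$ such that $L=(\ell_1,\dots,\ell_n)$ has dimension $nd$ over $A$.

We have $\rk(L)=2n$. In case (I), $\rk(aL/z)=2n$ and $a\in\acl_\CM(zL)$. In case (II), $\rk(zaL)=2n$, while $z\in\acl_\CM(\ell_1\ell_2)$ by Lemma \ref{L:lines}, so $za\in\acl_\CM(L)$.

A \emph{solution} for an $n$-tuple of lines is a realization $(w,b)$ of $\tp_\CM(z,a')$ with $(w,b_i)$ on the $i$-th line for all $i$. A solution for $L$ has $\rk(wbL)\le2n$, so it is algebraic over $L$. By compactness $L$ has finitely many solutions, all standard.

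\begin{claim}
If $(w,b)$ is a solution for $L$, then $\ell_i\in\acl_\CM(za_iwb_i)$ and $\dim(wb_i/A)=2d$ for all $i$.
\end{claim}

\begin{claimproof}
Let $S$ be the set of $i$ for which $(w,b_i)$ and $(z,a_i)$ are $\CM$-interalgebraic. For $i\notin S$ we have $\ell_i\in\acl_\CM(za_iwb_i)$.

Suppose $S\ne\emptyset$. Then $w$ and the $b_i$ with $i\in S$ lie in $\acl_\CM(za)$. The other $b_i$ are $\CM$-independent over $za$, because the corresponding lines are. As $b$ is dependent and its proper subtuples are not, $S$ contains every index. In case (I) this gives $\rk(wb)=n+1$, and in case (II) it gives $\rk(wb_1b_2)=2$. Both contradict $\tp_\CM(wb)=\tp_\CM(za')$.

So $S=\emptyset$. Then $L\in\acl(Awb)$, and the rank $n$ tuple $wb$ has dimension $nd$ over $A$. Its independent subtuple $wb_i$ is therefore generic over $A$.
\end{claimproof}

Extend the chart to the entries of $L$ and of its solutions. Let $r_i$ be a basis of $\ell_i$ over $A$; it is also a basis over $za_i$. The tuple $r=(r_1,\dots,r_n)$ is generic over $A$. By Lemma \ref{L:lift} there is a unique $\ell_i'$ with the same subtuple $r_i$ such that $(z,a_i',\ell_i')$ is a perturbation of $(z,a_i,\ell_i)$. Put $L'=(\ell'_1,\dots,\ell'_n)$. Since $r$ is generic over $A\eps$, we have $\rk(za'L')=2n$.

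Moreover $\rk(L')=2n$. Otherwise $z\notin\acl_\CM(L')$, and there is a realization $(w,b)$ of $\tp_\CM(za'/L')$ with $w\notin\acl_\CM(za'L')$. Then $\rk(za'wbL')>2n$, whereas Lemma \ref{L:lines} makes $L'$ algebraic over $za'wb$, which has rank at most $2n$. By stationarity $\tp_\CM(L')=\tp_\CM(L)$, so $L$ and $L'$ have equally many solutions.

Let $(w,b)$ be a solution for $L$. By the claim, $zwb_i$ is independent from $a_i$, so $(z,a_i',w,b_i)$ is a perturbation of $(z,a_i,w,b_i)$. Lifting $\ell_i$ along it, we get lines $L''\approx L$ through the points $(z,a'_i)$, for which $(w,b)$ is a solution. Let $r''\approx r$ be the corresponding subtuple. Lemma \ref{L:transfer}(2) gives $(L''',w',b')\approx(L,w,b)$ with
\[
(r,L''',w',b')\equiv_{A\ep}(r'',L'',w,b).
\]
As $za'\sub A\ep$, uniqueness forces $L'''=L'$. Thus every solution for $L$ is the standard part of a solution for $L'$.

But $(z,a')$ is also a solution for $L'$. Its standard part lies in $A$, so by the claim it is not a solution for $L$. Hence $L'$ has more solutions than $L$, a contradiction.
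\end{proof}

\section{Germs and limits}\label{S:limits}

The first lemma will be used both in $K$ and in $D=K/\CO$. On $D\setminus\{0\}$ the maps $v$ and $\rv$ are well defined, and we topologize $D$ by the balls of negative radius. As in $K$, a definable set contains or avoids a punctured neighbourhood of $0$. So $D$ too has a unique, $\emptyset$-definable, type of non-zero infinitesimals. The idea of playing the orthogonality of $\bk$ and $\Gamma$ against the non-splitting of $\RV$ is Johnson's \cite{Jo}.

\begin{lemma}\label{L:char}
Consider definable functions on a punctured neighbourhood of $0$ in $K$ or in $D$.
\begin{enumerate}
\item A function to $\bk$ is constant near $0$.
\item For a function $\rho$ to $\RV$ there is a definable homomorphism $\bar\chi:\CO^\times\to\bk^\times$, its \emph{character}, such that for each $u\in\CO^\times$ we have $\rho(ut)=\bar\chi(u)\rho(t)$ near $0$. If $\bar\chi$ is trivial, $\rho$ is constant near $0$.
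\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise each fibre avoids a neighbourhood of $0$. The supremum of $v$ on a fibre is a function from $\bk$ to $\Gamma$, so it takes finitely many values. Then all fibres avoid a single neighbourhood, which is absurd.

(2) Let $t$ be a non-zero infinitesimal and $u$ a standard unit. Let $w\in K$ realize the generic type of $\CO$ over $u$ and the parameters, and let $w'\in K$ realize it over these and $w$. Each of $w$ and $uw$ can be interchanged with $w'$ over the parameters. As in Lemma \ref{L:sym}, $v\rho(uwt)=v\rho(w't)=v\rho(wt)$. Since $wt\equiv_Kt$, we get $\rho(ut)/\rho(t)\in\bk^\times$. By (1) this is a standard constant $\bar\chi(u)$, and $\bar\chi$ is a definable homomorphism.

Suppose that $\bar\chi$ is trivial. The units $u$ of $\UU$ with $\rho(ut)=\rho(t)$ meet infinitely many residue classes, so they contain all but finitely many. The same holds with $wt$ in place of $t$, for any unit $w$ of $\UU$. Hence $\rho(wt)=\rho(t)$, and near $0$ the function $\rho$ factors through $v$. By Fact \ref{F:Cmin}(2) its image there meets each fibre of $\RV\to\Gamma$ in a finite set, and so is finite. Thus $\rho$ is constant near $0$.
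\end{proof}

\textbf{From here to the end of Section \ref{S:field}, $\CK$ is definably complete.} Call an element of $\UU$ \emph{bounded} if its valuation is above some standard one. The bounded elements form a valuation ring, whose maximal ideal consists of the infinitesimals. By Fact \ref{F:Cmin}(3), the induced residue field of $\dcl(K\eps)$ is $K$. The field $K\ep$ is algebraic over $\dcl(K\eps)$, and $K$ is algebraically closed. So every bounded element of $K\ep$ has a standard part.

\begin{lemma}\label{L:rescale}
Let $r$ be generic over $B$ and let $y\in(Br)\ep\setminus B\ep$. There are $B'\supseteq B$, over which $r$ is generic, and $\alpha,\beta\in B'\ep$ with $\alpha\neq 0$, such that $(y-\beta)/\alpha$ has a standard part outside $\acl(B')$.
\end{lemma}

\begin{proof}
Take $r^j$ as in Lemma \ref{L:sym}. Choose automorphisms $\theta_j$ of $\UU$ preserving $K$, fixing $B\eps$, and sending $r$ to $r^j$. Let $Y_j$ be the finite set of conjugates of $y_j=\theta_j(y)$ over $Br^j\eps$. These sets are disjoint, by independence. The finite set $v(Y_i-Y_j)$ does not depend on $i\neq j$, by Lemma \ref{L:sym}. By Ramsey's theorem we may pass to a subsequence on which $v(y_i-y_j)$ is constant.

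The elements $c_j=\st\big((y_j-y_0)/(y_1-y_0)\big)$, for $j\ge2$, then exist and are distinct. Let $C_j$ be the finite set of standard parts of the bounded quotients $(z-z_0)/(z_1-z_0)$ with $z\in Y_j$, $z_0\in Y_0$, $z_1\in Y_1$. The $C_j$ are conjugate over $Br^0r^1$, so together they contain only finitely many elements of $\acl(Br^0r^1)$. Choose $j$ with $c_j$ not among these. Apply $\theta_j^{-1}$ to $Br^0r^1$, $y_1-y_0$ and $y_0$ to obtain $B'$, $\alpha$ and $\beta$.
\end{proof}

We deduce that fibres keep their expected dimension on passing to standard parts.

\begin{proposition}\label{P:fibre}
Let $s\in K^n$ be generic over $A$, and let $\Phi$ be an $A\eps$-definable function to $\UU^m$, defined at $s$. There are a model $B\supseteq A$ with $\dim(s/B)\ge n-m$ and a fibre $Z$ of $\Phi$ such that every standard realization of $\tp(s/B)$ is the standard part of a point of $Z$ with coordinates in $K\ep$.
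\end{proposition}

\begin{proof}
For $j=0,\dots,m$ we find $B\supseteq A$ and $\tilde s\approx s$ such that
\[
\dim(s/B)\ge n-j,\qquad \tilde s\sub(Bs)\ep,\qquad \Phi_1(\tilde s),\dots,\Phi_j(\tilde s)\in B\ep .
\]
Start with $A$ and $s$. Given $B$ and $\tilde s$ for $j$, put $y=\Phi_{j+1}(\tilde s)$. If $y\in B\ep$, change nothing.

Otherwise apply Lemma \ref{L:rescale} to a basis $r$ of $s$ over $B$. Put $y^*=(y-\beta)/\alpha$ and $c=\st(y^*)$. By \eqref{E:dim}, $c\in\acl(B'r)$. Delete one coordinate of $r$ to obtain $r^-$ with $(c,r^-)$ generic over $B'$. Then $(y^*,r^-)$ is generic over $B'\eps$, so $\tilde s\in\acl(B'\eps y^*r^-)$. Lemma \ref{L:transfer}(2) gives $\hat s\approx s$ with
\[
(c,r^-,\hat s)\equiv_{B'\ep}(y^*,r^-,\tilde s).
\]
Now $\Phi_{j+1}(\hat s)=\beta+\alpha c$, and the earlier values are unchanged. So $B'c$ and $\hat s$ work for $j+1$.

Finally, enlarge $B$ harmlessly to a model, and let $Z$ be the fibre through $\tilde s$. Automorphisms of $\CK$ over $B$ have extensions fixing $B\ep$. These preserve $Z$ and $K\ep$ and commute with $\st$.
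\end{proof}

\section{Slopes and a field configuration}\label{S:conf}

\begin{proposition}\label{P:field}
If $d>0$, then $\CM$ interprets a strongly minimal field.
\end{proposition}

We use Hrushovski's field configuration theorem in the following form; see \cite[Chapter 5]{Pi} and \cite[\S 5]{HOP}.

\begin{fact}\label{F:conf}
In a strongly minimal structure, over some parameters, let $c_{12},c_{13},c_{23}$ have rank $2$, any two being independent and the third algebraic over them. Let $\ell_1,\ell_2,\ell_3$ be independent elements of rank $1$, each independent from $c_{12}c_{13}c_{23}$. Suppose that for $i<k$ the elements $\ell_i,\ell_k$ are interalgebraic over $c_{ik}$, and that $c_{ik}$ is interalgebraic with $\Cb(\ell_i\ell_k/c_{ik})$. Then a strongly minimal field is interpretable.
\end{fact}

\subsection{Slopes}
Take a flag $(p,\ell)$ of dimension $3d$, with entries in the chart. Let $x,y\in K^d$ be bases of the two coordinates of $p$, called its \emph{abscissa} and \emph{ordinate}. Put $P=(x,y)$, and let $\sigma\in K^d$ be a basis of $\ell$ over $p$. The perturbations of the flag are given by local functions $p(P')$ and $\ell(P',\sigma')$ of $(P',\sigma')\approx(P,\sigma)$. The first coordinate of $p(P')$ depends only on the abscissa $x'$ of $P'$.

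Let $e=(1,0,\dots,0)\in K^d$. Since $x$ is a basis of $p$ over $\ell$, Lemma \ref{L:lift} lets us slide points along lines. Namely, for $t\approx0$ there is a unique
\[
\varphi_t(P',\sigma')=\big(x'+te,\;T(t,P',\sigma')\big)\approx P
\]
with $\ell(\varphi_t(P',\sigma'),\sigma')=\ell(P',\sigma')$. By uniqueness, $\varphi_{-t}(\varphi_t(P',\sigma'),\sigma')=P'$. The function $T$ is composed of local functions. Let $A$ define all these functions, with $(P,\sigma)$ generic over $A$. Everything just said then holds at each standard realization of $\tp(P\sigma/A)$.

Suppose that $t=u\eps$, where $u\in K^\times$ and $P$ is generic over $Au$. Then $P'$ is generic over $Au\eps$, so
\begin{equation}\label{E:far}
x'+te\notin\acl(AuP').
\end{equation}
Thus $p(P')$ and $p(\varphi_t(P',\sigma'))$ are not interalgebraic, and by Lemma \ref{L:lines} the line $\ell(P',\sigma')$ is $\CM$-algebraic over them.

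The function $g$ in the next lemma plays the part of the slope.

\begin{lemma}\label{L:slope}
Let $h$ be the first coordinate of $T$. After enlarging $A$ harmlessly, there are $A$-definable functions $\alpha,\beta$ such that:
\begin{enumerate}
\item $g(P,\sigma)=\lim_{t\to0}\big(h(t,P,\sigma)-\beta(t,P)\big)/\alpha(t)$ exists and is not in $\acl(AP)$;
\item $\chi(u)=\lim_{t\to0}\alpha(ut)/\alpha(t)$ defines a map $\CO^\times\to\CO^\times$ with infinite image.
\end{enumerate}
\end{lemma}

\begin{proof}
By the remark after \eqref{E:far}, $\sigma$ is algebraic over $AP\eps$ and the $d$-tuple $T(\eps,P,\sigma)$. That tuple is therefore generic over $AP\eps$, and $h(\eps,P,\sigma)\notin\acl(AP\eps)$.

Apply Lemma \ref{L:sym} to $(P,\sigma)$. For $j\ne k$ the differences $h(\eps,P^i,\sigma^j)-h(\eps,P^i,\sigma^k)$ are non-zero by independence, and they all have the same valuation. Add $P^1,\sigma^1,\sigma^2$ to $A$ and put
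\[
\alpha(t)=h(t,P^1,\sigma^2)-h(t,P^1,\sigma^1),\qquad\beta(t,P)=h(t,P,\sigma^1).
\]
The limits $g(P,\sigma^j)$, for $j\ne1,2$, exist, are distinct, and are conjugate over $AP$. This proves (1).

As $\alpha(\eps)$ is a non-zero infinitesimal, $\rv\circ\alpha$ is not constant near $0$. By Lemma \ref{L:char} its character $\bar\chi$ is non-trivial. It has infinite image because $\CO^\times$ is divisible. The limit $\chi(u)$ exists and has residue $\bar\chi(u)$, which proves (2).
\end{proof}

\subsection{The configuration}

\begin{proof}[Proof of Proposition \ref{P:field}]
Choose $s=(P,\sigma_1,\sigma_2,\sigma_3)$ and units $u=(u_1,u_2,u_3)$, jointly generic over $A$, with $\sigma_i\equiv_{AP}\sigma$ and $\chi(u_i)\notin\acl(A)$. Apply Proposition \ref{P:fibre} over $Au$ to
\[
\Phi(s)=\big(x,\;T(-u_1\eps,P,\sigma_1),\;T(-u_2\eps,P,\sigma_2),\;T(-u_3\eps,P,\sigma_3)\big).
\]
We get a model $B\supseteq Au$ with $\dim(s/B)\ge5d-4d=d$, and tuples $R_1,R_2,R_3$ with the following property. Each standard $s^\dagger\equiv_Bs$ is the standard part of some $(\tilde P,\tilde\sigma_1,\tilde\sigma_2,\tilde\sigma_3)$ from $K\ep$, called a \emph{lift} of $s^\dagger$, with
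\[
\varphi_{-u_i\eps}(\tilde P,\tilde\sigma_i)=R_i\qquad(i=1,2,3).
\]
In particular $P^\dagger=\st(R_1)=P$, so $P\sub B$. Write $\ell_i=\ell(P,\sigma_i)$ and $\ell_i^\dagger=\ell(P,\sigma_i^\dagger)$. These are lines through $p$.

Since $\tilde P=\varphi_{u_i\eps}(R_i,\tilde\sigma_i)$, the value $h(u_i\eps,R_i,\tilde\sigma_i)$ does not depend on $i$. By Lemmas \ref{L:slope} and \ref{L:transfer},
\[
\frac{h(u_i\eps,R_i,\tilde\sigma_i)-\beta(u_i\eps,R_i)}{\alpha(\eps)}\approx\chi(u_i)\,g(P,\sigma_i^\dagger).
\]
Subtracting these relations for any two realizations $s,s^\dagger$ of the type, we find that
\begin{equation}\label{E:affine}
\chi(u_i)\big(g(P,\sigma_i^\dagger)-g(P,\sigma_i)\big)\quad\text{does not depend on }i.
\end{equation}

\begin{claim}\label{C:upper}
If $s^1,\dots,s^m$ are standard realizations of $\tp(s/B)$ and $\emptyset\ne J\sub\{1,2,3\}$, then the lines $\ell_i^j$ with $i\in J$ and $j\le m$ have rank at most $m+2|J|-2$ over $p$.
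\end{claim}

\begin{claimproof}
Take lifts. Form the tuple consisting of the points $p(\tilde P^j)$, the points $p(R_i)$ for $i\in J$, and the lines $\ell(\tilde P^j,\tilde\sigma_i^j)$ joining them. The lines are $\CM$-algebraic over the points, and the $\tilde P^j$ share their abscissa. So the tuple has rank at most $m+1+2|J|$.

Each entry is a perturbation of a generic element of $M$. The first coordinates of $p(\tilde P^1)$ and $p(R_i)$ have the same standard part, and they are $\CM$-independent by \eqref{E:far}. By Proposition \ref{P:collide} the standard part of the tuple has rank at most $m+2|J|$. It consists of the $\ell_i^j$ and of copies of $p$, which has rank $2$.
\end{claimproof}

Take five $B$-independent realizations. Their fifteen lines have rank at most $9$ over $p$. So the three lines of some $s^j$ have rank at most $1$ over $p$ and the preceding lines. Replace $s$ by $s^j$, and replace $B$ by a model containing $Bs^1\dots s^{j-1}$ over which $s^j$ keeps its dimension. All of the above remains true, and now
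\[
\rk(\ell_1\ell_2\ell_3/N)=1,\qquad\text{where }N=M(B).
\]

For some $i$ all three lines are algebraic over $N\ell_i$. Then $\sigma_i$ is generic over $B$, so $g(P,\sigma_i)\notin B$. Fix $s^\dagger\equiv_Bs$ independent from $s$ over $B$. The common value in \eqref{E:affine} is non-zero, so no $\sigma_k$ lies in $B$. Hence the three lines are non-algebraic and $\CM$-interalgebraic over $N$, and every $\sigma_k$ is generic over $B$.

\begin{claim}\label{C:lower}
$\rk(\ell_1\ell_2\ell_3\ell_1^\dagger\ell_2^\dagger\ell_3^\dagger/p)=6$.
\end{claim}

\begin{claimproof}
The tuple $(s,\sigma_1^\dagger,u)$ is generic over $A$. Put $E=A\cup\{s,\sigma_1^\dagger,u_1\}$. By \eqref{E:affine}, $\chi(u_i)\in\dcl(E\sigma_i^\dagger)$, so $u_i\in\acl(E\sigma_i^\dagger)$ for $i=2,3$. Therefore $\sigma_2^\dagger\notin\acl(E)$ and $\sigma_3^\dagger\notin\acl(Eu_2)$.

On the other hand, $\sigma_2^\dagger\in\acl(Eu_2)$. To see this, take lifts of $s$ and $s^\dagger$. The four lines joining $\tilde P,\tilde P^\dagger$ to $R_1,R_2$ are algebraic over these four points. Over $Au_1u_2\eps$ the points are determined by one abscissa and four ordinates. So \eqref{E:dim} gives
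\[
\dim(P\sigma_1\sigma_2\sigma_1^\dagger\sigma_2^\dagger/Au_1u_2)\le5d=\dim(P\sigma_1\sigma_2\sigma_1^\dagger/Au_1u_2).
\]
Consequently none of the six lines, in the order listed, is algebraic over $p$ and its predecessors. This holds in $\CK$, and hence in $\CM$.
\end{claimproof}

Work in $\CM$ over $p$, and put $c_{ik}=\Cb(\ell_i\ell_k/N)$. A $B$-independent sequence of realizations of $\tp(s/B)$ yields a Morley sequence of $\tp_\CM(\ell_i\ell_k/N)$. For large $m$, the canonical base $c_{ik}$ is definable over the first $m$ terms, so these have rank $m+\rk(c_{ik})$. By Claim \ref{C:upper}, $\rk(c_{ik})\le2$.

Over any two of the $c_{ik}$, each of the triples $\ell_1\ell_2\ell_3$ and $\ell_1^\dagger\ell_2^\dagger\ell_3^\dagger$ has rank $1$. So the third canonical base is algebraic over those two, and by Claim \ref{C:lower} those two have joint rank at least $4$. Thus the $c_{ik}$ have rank $2$ and are pairwise independent. The $\ell_i$ are independent, and each is independent from $N$. Fact \ref{F:conf} applies.
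\end{proof}

\section{Identifying the field}\label{S:field}

The usual way to identify a definable field is to differentiate its multiplication on an infinitesimal neighbourhood of $0$, as in \cite{HHP}. We go in the opposite direction, and let the scalars of $K$ act on that neighbourhood.

\begin{lemma}\label{L:iso}
A field $F$ of positive dimension interpretable in $\CK$ is definably isomorphic to $K$.
\end{lemma}

\begin{proof}
Name the parameters of $F$. Write $\oplus,\ominus$ for its additive operations; products and quotients of elements of $F$ are taken in $F$. We extend a chart on $F$ whenever necessary.

For generic $a\in F$ let $\mu_a$ be the set of all $a'\ominus a$ with $a'$ a perturbation of $a$. Let $a,b$ be independent generics, with perturbations $a',b'$. By Lemma \ref{L:lift}, each of the four field operations takes $(a',b')$ to a perturbation of its value at $(a,b)$. With $b'=b$ we get $\mu_a=\mu_{a\oplus b}$, so $\mu=\mu_a$ does not depend on $a$.

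It follows that $\mu$ is an additive group. It is stable under multiplication by generics, hence by all of $F$, and $\mu\mu\sub\mu$. Using division, we see that $R=F\oplus\mu$ is a local ring with maximal ideal $\mu$ and residue field $F$.

\begin{claim}\label{C:compare}
If $\delta_1,\delta_2\in\mu\cap\dcl(K\eps)$ are non-zero, then $\delta_1/\delta_2$ or $\delta_2/\delta_1$ lies in $R$.
\end{claim}

\begin{claimproof}
Let $b_1,b_2\in F$ be independent generics over $a$ and the parameters. Then $a\oplus b_1\delta_1\ominus b_2\delta_2$ is a perturbation of $a$. In terms of bases, this is a function with $2\dim F$ variables and $\dim F$ values. Proposition \ref{P:fibre} gives two distinct generic pairs which have perturbations $(b_1',b_2')$ and $(b_1'',b_2'')$ in a common fibre. So $(b_1'\ominus b_1'')\delta_1=(b_2'\ominus b_2'')\delta_2$. Both coefficients lie in $R$, and at least one is a unit.
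\end{claimproof}

Let $r$ be a basis of a generic $a$, let $a(\cdot)$ be the local function, and let $A$ define it with $r$ generic. Put $\gamma(r',t)=a(r'+te)\ominus a(r')$, where $e=(1,0,\dots,0)$. For $r'\approx r$ and $0\ne t\approx0$ this is a non-zero element of $\mu$. We show that
\begin{equation}\label{E:unif}
\gamma(r',t)/\gamma(r,t)\in1\oplus\mu .
\end{equation}
We may assume $t=\eps$. Take $r^1$ as in Lemma \ref{L:sym}. An automorphism preserving $R$ interchanges $\gamma(r,\eps)/\gamma(r^1,\eps)$ with its inverse. By the claim, this quotient lies in $\lambda\oplus\mu$ for some $\lambda\in F^\times$. Let $b\in F$ be generic over all the data. Then $b\oplus\gamma(r,\eps)/\gamma(r^1,\eps)$ is a perturbation of $b\oplus\lambda$. By Lemma \ref{L:transfer} over $Ar^1b$, so is $b\oplus\gamma(r',\eps)/\gamma(r^1,\eps)$. This proves \eqref{E:unif}.

Write $\gamma(t)=\gamma(r,t)$. Let $V$ be the set of $c\in K$ with $\gamma(c\eps)/\gamma(\eps)\in R$, and let $\psi(c)\in F$ be the residue of this quotient. The map $\psi$ is definable. Indeed, $\psi(c)=\lambda$ says that, as $t\to0$, the element $a\oplus\gamma(ct)/\gamma(t)\ominus\lambda$ stays in the image of $a(\cdot)$ and tends to $a$.

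The identity $\gamma(t+t')=\gamma(t)\oplus\gamma(r+te,t')$ and \eqref{E:unif} show that $V$ is an additive group and that $\psi$ is additive. Since $c\eps\equiv_K\eps$ for $c\ne0$, the set $V$ is a ring and $\psi$ is multiplicative. For the same reason, Claim \ref{C:compare} shows that $V$ is a valuation ring of $K$ with maximal ideal $\ker\psi$.

Thus $\psi(V)$ is a definable algebraically closed subfield of $F$. As $F$ has finite dp-rank, it has finite degree over $\psi(V)$, so $F=\psi(V)$. A non-zero kernel would be infinite and would give $\dim F=0$. Hence $V=K$ and $\psi$ is an isomorphism.
\end{proof}

For purity we combine a B\'ezout count, in the spirit of \cite{HZ}, with the theorem of Hrushovski used for this purpose in \cite{HOP}.

\begin{proposition}\label{P:pure}
Let $\CF$ be a strongly minimal expansion of $(K,+,\cdot)$ definable in $\CK$. Then every $\CF$-definable set is constructible.
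\end{proposition}

\begin{proof}
Let $C\sub K^2$ be strongly minimal in $\CF$, and suppose that it lies in no algebraic curve. Then it meets every algebraic curve in a finite set. Name its parameters, and let $N_n$ be the number of zeros on $C$ of an $\CF$-generic ternary form of degree $n$.

Put $m=\binom{n+2}2$ and take $m-1$ points of $C$, independent and generic in $\CF$. Each imposes a new condition on forms of degree $n$, so the forms vanishing at all of them make up a $1$-dimensional space. A generic member of this space, together with the points, has rank $m$ in $\CF$, and the points are algebraic over it. It is therefore a generic form, and $N_n\ge m-1$.

We now show that $N_n\le nN_1$. Take standard linear forms $L_1,\dots,L_n$ and a standard form $H$ of degree $n$, jointly generic in $\CK$. By Lemma \ref{L:transfer} and counting,
\begin{itemize}
\item[$(*)$] if $L'\approx L_i$, then $\st$ maps the zeros of $L'$ on $C(\UU)$ bijectively onto those of $L_i$.
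\end{itemize}
The form $L_1\cdots L_n-\eps H$ is generic, so it has $N_n$ zeros on $C(\UU)$. Let $Q$ be one of them. In homogeneous coordinates of least valuation $0$, some $L_i(Q)$ is infinitesimal, so some $L'\approx L_i$ vanishes at $Q$. By $(*)$, $\st(Q)$ exists and is a zero of $L_i$ on $C$. By genericity no other $L_j$ vanishes there.

Suppose that $Q'\ne Q$ is another zero with the same standard part. In affine coordinates, $L_i=\eps G$ at $Q$ and $Q'$, where $G=H/\prod_{j\ne i}L_j$ is regular at $\st(Q)$. Let $X$ be a coordinate in which $Q-Q'$ has least valuation. The quotient $(G(Q)-G(Q'))/(X(Q)-X(Q'))$ is bounded. So the affine function $L''$ of $X$ that agrees with $G$ at both points has bounded coefficients. Then $L_i-\eps L''\approx L_i$ vanishes at $Q$ and $Q'$, contrary to $(*)$.

Hence $\binom{n+2}2-1\le nN_1$ for all $n$, which is absurd. So every plane curve of $\CF$ lies in an algebraic curve. If it is defined over $N\prec\CF$, the algebraic curve can be taken over $N$. Thus $\acl_\CF(Na)=N(a)^{alg}$ for each $a\in K$, and this is again an elementary submodel. By induction, algebraic closure over $N$ in $\CF$ is field-theoretic. By \cite[Theorem 1]{Hr}, a strongly minimal expansion of an algebraically closed field with this property is an expansion by constants.
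\end{proof}

\section{The zero-dimensional case}\label{S:zero}

\textbf{In this section $\CK$ need not be definably complete, and parameters may be imaginary.} We prove:

\begin{proposition}\label{P:zero}
If $\dim M=0$, there is a definable finite-to-one map from $M$ to a power of $\bk$ or of $\Gamma$.
\end{proposition}

As in \cite{HHP} and the last section of \cite{CHY}, the plan is to reduce to the sorts $K$, $\bk$, $\Gamma$ and $D=K/\CO$, and then to exclude $D$. The new ingredient is the next lemma. A \emph{germ} means the germ at $0$ of a definable function from a punctured neighbourhood of $0$ in $D$ to $D$ which tends to $0$.

\begin{lemma}\label{L:germ}
If $g$ is a germ and $z\in D\cap\acl(Eg)$, then $z\in\acl(E)$.
\end{lemma}

\begin{proof}
Let $\mathcal G\ni g$ be a $\emptyset$-definable set of germs, and let $t\in D(\UU)$ be a non-zero infinitesimal. Consider the non-zero differences $\alpha$ of members of $\mathcal G$. The character of $\rv\circ\alpha$ factors through $\bk^\times$, because standard elements of $\mathfrak m$ annihilate $t$. By strong minimality, a definable endomorphism of $\bk^\times$ is determined by its action on the roots of unity. By saturation, then, only finitely many characters occur.

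If $\alpha,\alpha'$ have the same character, $\rv(\alpha)/\rv(\alpha')$ is constant near $0$ by Lemma \ref{L:char}. Its valuation is $0$, since $v(\alpha)$ and $v(\alpha')$ both tend to $0\in\Gamma$. So $v(\alpha(t))$ takes finitely many values $\gamma_1<\dots<\gamma_m$. Choose $\alpha_i$ with $v(\alpha_i(t))=\gamma_i$.

Declare $g_1\sim_ig_2$ if $g_1=g_2$ or $v(g_1(t)-g_2(t))>\gamma_i$, and let $\sim_0$ have a single class. These are definable equivalence relations on $\mathcal G$, and $\sim_m$ is equality. Within the $\sim_{i-1}$-class of $g_0$, the $\sim_i$-classes embed definably in $\bk$: send $g_1$ to the residue of $(g_1-g_0)/\alpha_i$, which is constant near $0$. By descending induction on $i$, using Fact \ref{F:Cmin}(2) and saturation, any definable map $\mathcal G\to\Gamma$ is finite-valued on each $\sim_i$-class. So it has finite image.

If $z\notin\acl(E)$, there is a definable family of subsets of $D$ of bounded finite size, indexed by $\mathcal G$, whose union is infinite. This union contains a ball, with centre $z_0$ say. The values of $v(\,\cdot-z_0)$ on these finite sets, listed in order, then give a map $\mathcal G\to\Gamma$ with infinite image, a contradiction.
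\end{proof}

\begin{lemma}\label{L:noD}
Over no parameter set is an element of $M$ interalgebraic with a non-algebraic element of $D$.
\end{lemma}

\begin{proof}
Otherwise let $n\ge1$ be maximal such that, over some $A$, an element of $M$ is interalgebraic with a tuple in $D^n$ of dp-rank $n$. Take three conjugates of this element of joint dp-rank $3n$. They are $\CM$-independent. So there are a flag $(p,\ell)$, with $p=(p_1,p_2)$, and $(x,\lambda)\in D^n\times D^{2n}$ of dp-rank $3n$ over $A$, such that over $A$ the element $p_1$ is interalgebraic with $x$ and $\ell$ is interalgebraic with $\lambda$.

We first give coordinates to $p_2$. It is interalgebraic with $x$ over $A\lambda$. No $\lambda_i$ is algebraic over $Ap_2\lambda_{\ne i}$. Otherwise $p_2$ would be interalgebraic with $(x,\lambda_i)$ over $A\lambda_{\ne i}$, against the maximality of $n$.

A non-algebraic element of $D$ is interior to every set containing it that is defined over the parameters in question. So let $\delta_1,\dots,\delta_{2n}\in D$ successively realize the infinitesimal type over all preceding data. Changing one coordinate at a time, we get $\lambda+\delta\equiv_{Ap_2}\lambda$. Hence $p_2$ is interalgebraic with some $y\in D^n$ over $B=A\cup\{\lambda+\delta\}$. Each $\delta_i$ realizes a non-algebraic $\emptyset$-invariant type, whose Morley sequence contributes one to the dp-rank. So $(x,\lambda,\delta)$ has dp-rank $5n$ over $A$. By subadditivity, $(x,\lambda)$ has dp-rank $3n$ over $B$.

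Put $E=B\cup\{\ell,x_2,\dots,x_n\}$. Then $x_1\notin\acl(E)$ and $y\in\acl(Ex_1)$. The sort $D$ is a dp-minimal Hausdorff uniform structure without isolated points, in which infinite definable sets have interior. By \cite[\S 3]{SW}, a definable finite-valued correspondence from $D$ to $D^n$ is therefore locally a finite union of graphs of continuous definable functions, off a finite set. So there is an $n$-tuple $g$ of germs such that, for a non-zero infinitesimal $t\in D(\UU)$,
\[
x'=(x_1+t,x_2,\dots,x_n)\quad\text{and}\quad y'=y+g(t)\qquad\text{satisfy}\qquad x'y'\equiv_Exy .
\]
Thus $\ell$ has a point $p'$ interalgebraic with $x'y'$ over $B$. This point is not standard, so Lemma \ref{L:lines} gives $\lambda\in\acl(Bxyx'y')$.

An automorphism of $\CK$ over $Bxyg$ has an extension fixing $t$, and hence $x'y'$. So $\lambda\in\acl(Bxyg)$. Applying Lemma \ref{L:germ} to each entry of $g$, we get $\lambda\in\acl(Bxy)$. Then $(x,\lambda)$ has dp-rank at most $2n$ over $B$, a contradiction.
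\end{proof}

The last lemma uses the idea behind Buechler's analysis of pairs of strongly minimal sets \cite{Bue}.

\begin{lemma}\label{L:internal}
If $S\sub M$ is infinite and definable in $\CK$, then $M=\acl_\CM(ES)$ for some finite $E\sub M$.
\end{lemma}

\begin{proof}
Among the definable subsets of the sets $\acl_\CM(ES)$ with $E$ finite, let $S'$ have maximal dp-rank $n\ge1$. Suppose that $c\in M\setminus\acl_\CM(S')$. Let $A\ni c$ define $S'$, and take a pair from $S'$ of dp-rank $2n$ over $A$. This pair is $\CM$-independent, so it is $\CM$-interalgebraic with a line $\ell$. Choose $b$ with $(c,b)$ on $\ell$.

Then $\Cb(cb/S')$ is $\CM$-interalgebraic with $\ell$. So automorphisms of $\CK$ over $Ab$ preserve the small set $\acl_\CM(\ell)$, and $\ell\in\acl(Ab)$. Thus $b$ has dp-rank at least $2n$ over $A$. But it lies in an $A$-definable subset of $\acl_\CM(cS')$, contradicting maximality.
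\end{proof}

\begin{proof}[Proof of Proposition \ref{P:zero}]
Take a non-algebraic $a\in M$. Adding the coordinates of a real representative one at a time, we find $A$ and $c\in K$ with $a\in\acl(Ac)\setminus\acl(A)$. Let $Z\sub K\times M$ be an $A$-definable set containing $(c,a)$, with fibres over $K$ of bounded finite size. In the canonical Swiss cheese decomposition of the fibre over $a$, let $b$ be the outer ball of one cheese. Then $b\in\acl(Aa)$. A generic point of $b$ belongs to only finitely many of the fibres over $M$, so $a\in\acl(Ab)$. Hence $b\ne K$, and $b$ is not a point since $\dim M=0$.

If $b$ is algebraic over $A$ and its radius, then $a$ is interalgebraic with an element of $\Gamma$. Otherwise add to $A$ an element whose valuation is that radius, keeping $b$ non-algebraic, and rescale so that the radius is $0$. By Lemma \ref{L:noD}, $b$ is not algebraic over $A$ and the closed ball of radius $0$ containing it. In particular $b$ is open. Add a point of the closed ball, again keeping $b$ non-algebraic. Now $a$ is interalgebraic with an element of $\bk$.

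In either case some infinite definable subset of $M$ lies in $\acl(AY)$, where $Y$ is $\bk$ or $\Gamma$. By Lemma \ref{L:internal}, after enlarging $A$ we have $M\sub\acl(AY)$. Given $a\in M$, take a formula $\theta(x,y)$ over $A$, algebraic in $x$ for every $y$, with $\theta(a,Y^m)\ne\emptyset$. This set has a code in $Y$. The code lies in $\dcl(Aa)$, and $a$ is algebraic over it and $A$. Compactness gives the required map.
\end{proof}

\section{Conclusion}\label{S:end}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to an elementary extension as in Section \ref{S:prelim}. If $\dim M>0$, Proposition \ref{P:field} gives a strongly minimal field $F$ interpretable in $\CM$. Being non-orthogonal, $F$ and $M$ are in finite-to-finite correspondence off finite sets, so $\dim F=\dim M$. By Lemma \ref{L:iso}, $F$ is definably isomorphic to $K$, and so $\dim M=1$. Proposition \ref{P:pure} applies to the structure induced by $\CM$ on any such field. If $\dim M=0$, use Proposition \ref{P:zero}.

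The existence of the field with its isomorphism, or of the finite-to-one map, is a first order condition on parameters, so it descends to the original structure. So does the equality of a given definable set with a constructible set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Vmin}]
A $V$-minimal field is $C$-minimal, definably complete and of residue characteristic $0$, and its definable relations on $\RV$ are definable in the pure valued field \cite[\S 3.4]{HK}. Let $\CM$ be non-locally modular. By Theorem \ref{main} we may assume that $M\sub\acl(A\cup\RV)$ for some $A$.

For any $E$, a ball or point that is algebraic over $E\cup\RV$ is definable over that set. Otherwise let $b_1,\dots,b_m$, with $m\ge2$, be its conjugates. They are cosets of a single $\mathbb Q$-subspace of $K$. Their average $\bar b$ is definable over $E\cup\RV$, so it differs from each of them, and $\rv(b_i-\bar b)$ does not depend on $i$. In residue characteristic $0$ this contradicts $\sum_i(b_i-\bar b)=0$.

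Now suppose that $a\in\acl(E\cup\RV)$ is a value of a function on a subset of $K$ defined over $E\cup\RV$. Its fibre is a Boolean combination of balls algebraic over that set, so $a\in\dcl(E\cup\RV)$. Removing the coordinates of a real representative one at a time, we obtain $M\sub\dcl(A\cup\RV)$.

Therefore $\CM$ is definably isomorphic to a relic of the pure valued field. In residue characteristic $0$, a non-locally modular strongly minimal relic of that field interprets a copy of $K$ or of $\bk$, by \cite{CHY}.
\end{proof}

The case left open is that of a relic of positive dimension in a $C$-minimal field where some definable function has no limit. Proposition \ref{P:collide} still holds there, but the standard parts used in Proposition \ref{P:fibre} and Lemma \ref{L:slope} need not exist.

\begin{thebibliography}{HOP}

\bibitem[Bue]{Bue} S. Buechler, Pseudoprojective strongly minimal sets are locally projective, \emph{J. Symbolic Logic} 56 (1991).

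\bibitem[Cas]{Cas} B. Castle, Zilber's restricted trichotomy in characteristic zero, \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem[CHY]{CHY} B. Castle, A. Hasson and J. Ye, Zilber's trichotomy in Hausdorff geometric structures, arXiv:2405.02209.

\bibitem[Gag]{Gag} J. Gagelman, Stability in geometric theories, \emph{Ann. Pure Appl. Logic} 132 (2005).

\bibitem[HHP]{HHP} Y. Halevi, A. Hasson and Y. Peterzil, Interpretable fields in various valued fields, \emph{Adv. Math.} 404 (2022).

\bibitem[HK]{HK} E. Hrushovski and D. Kazhdan, Integration in valued fields, in \emph{Algebraic geometry and number theory}, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[HM]{HM} D. Haskell and D. Macpherson, Cell decompositions of $C$-minimal structures, \emph{Ann. Pure Appl. Logic} 66 (1994).

\bibitem[HOP]{HOP} A. Hasson, A. Onshuus and S. Pinzon, Strongly minimal group relics of algebraically closed valued fields, arXiv:2401.14618.

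\bibitem[Hr]{Hr} E. Hrushovski, Strongly minimal expansions of algebraically closed fields, \emph{Israel J. Math.} 79 (1992).

\bibitem[HZ]{HZ} E. Hrushovski and B. Zilber, Zariski geometries, \emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem[Jo]{Jo} W. Johnson, $C$-minimal fields have the exchange property, arXiv:2403.17478.

\bibitem[KR]{KR} P. Kowalski and S. Randriambololona, Strongly minimal reducts of valued fields, \emph{J. Symbolic Logic} 81 (2016).

\bibitem[LR]{LR} L. Lipshitz and Z. Robinson, One-dimensional fibers of rigid subanalytic sets, \emph{J. Symbolic Logic} 63 (1998).

\bibitem[MP]{MP} D. Marker and A. Pillay, Reducts of $(\mathbb C,+,\cdot)$ which contain $+$, \emph{J. Symbolic Logic} 55 (1990).

\bibitem[Pi]{Pi} A. Pillay, \emph{Geometric stability theory}, Oxford University Press, 1996.

\bibitem[Si]{Si} P. Simon, \emph{A guide to NIP theories}, Cambridge University Press, 2015.

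\bibitem[SW]{SW} P. Simon and E. Walsberg, Tame topology over dp-minimal structures, \emph{Notre Dame J. Form. Log.} 60 (2019).

\end{thebibliography}

\end{document}
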